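\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\KK{\mathbf{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\GG{\mathbb{G}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\haut}{hAut}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
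\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Classification of Bigraded Differential Algebras\\ by the Hodge Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the pluripotential homotopy theory of cbba's is equivalent to the homotopy theory of cdga's with a Hodge filtration and its conjugate. For compact K\"ahler manifolds this identifies the pluripotential homotopy type with the real mixed Hodge homotopy type. We then classify $\del\delbar$-algebras by a single homotopy automorphism of their cohomology, characterize strong formality, and compute automorphism groups. Finally we show that every closed simply connected almost complex manifold of dimension at least six has a bigraded model with Serre duality, Bott-Chern lifts of its Chern classes and the Riemann-Roch equalities.
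\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
The forms on a complex manifold make up a cbba (commutative bigraded bidifferential algebra). Stelzig \cite{Ste25} built a homotopy theory of such algebras, called pluripotential, whose equivalences are the maps inducing isomorphisms on Bott-Chern and Aeppli cohomology, and Hu \cite{Hu25} supplied its obstruction theory. In contrast with the formality theorem of \cite{DGMS75}, the resulting invariants are non-trivial even on projective manifolds \cite{PSZ24}. Two questions underlie the subject. What does the pluripotential homotopy type know? And does its existence restrict the topology of a complex manifold? We answer the first in general, and a precise form of the second in the simply connected case.

Our main result, Theorem \ref{comparison}, is that \emph{totalization is an equivalence from the homotopy theory of cbba's to that of cdga's with two multiplicative filtrations}. No finiteness, connectivity or $\del\delbar$-lemma is assumed, and the inverse functor is explicit. With real structures, the theorem says that the pluripotential homotopy type of any complex manifold is exactly its real homotopy type together with the Hodge filtration. This has the following consequences.
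\begin{enumerate}[(i)]
\item For compact K\"ahler manifolds, the pluripotential homotopy type and the real mixed Hodge homotopy type determine each other. So strong formality is equivalent to real mixed Hodge formality (Corollary \ref{mixed-hodge}). One implication was observed in \cite{Ste25}, see \cite{Mag26b}; to our knowledge the converse was open.
\item A $\del\delbar$-algebra with cohomology $H$ is formal as a cdga for two reasons, through $\ker\del$ and through $\ker\delbar$. The two formality isomorphisms differ by a homotopy automorphism $g$ of $H$. If $H$ is connected and of finite type, then $g$ is a complete invariant, and the possible values of $\log g$ are exactly the elements of the Andr\'e-Quillen group
\[
\prod_{p,q\ge1}\AQ^0(H)^{-p,-q}
\]
(Theorem \ref{classification}). In particular strong formality holds iff $g=1$. This solves the problem closing \cite[\S3.2]{Hu25}. It follows that simply connected rationally elliptic compact $\del\delbar$-manifolds, and compact K\"ahler manifolds with a polarized endomorphism, are strongly formal.
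\item The homotopy automorphisms of any cbba are related to those of its underlying cdga by a Mayer-Vietoris sequence (Theorem \ref{mayer-vietoris}). For $\del\delbar$-algebras we compute the kernel and the image of the forgetful map (Theorem \ref{automorphism}). This answers the two problems of \cite[\S3.1]{Hu25}.
\item The real homotopy type of every closed simply connected almost complex $2n$-manifold, $n\ge3$, is carried by a real cbba in bidegrees $[0,n]^2$ with Serre duality, Bott-Chern lifts of the Chern classes and the Riemann-Roch equalities (Theorem \ref{realization}). So these structures, even taken together and multiplicatively, cannot obstruct the existence of a complex structure. See \cite{Ste25b} for the realization problems this belongs to.
\end{enumerate}

Several ingredients have precedents. Additively, the main theorem is an equivariant form of the correspondence of \cite{BGG78} between modules over an exterior algebra and sheaves on the projective line. The point here is an inverse which respects products. It combines a two-filtration analogue of Deligne's d\'ecalage \cite{Del71} with the path algebra used for Deligne cohomology in \cite{BW98}. The element $\log g$ is modeled on Deligne's invariant of a real mixed Hodge structure \cite{Del94}. Goncharov \cite{Gon10} and Pridham \cite{Pri16} have described the mixed Hodge structure on the real homotopy type of a K\"ahler manifold by a derivation, and Pridham uses families of formality quasi-isomorphisms to do so. What is new in (ii) is the classification of the cbba's themselves. Obstruction theory for mixed Hodge formality is developed in \cite{Mag26a}, and pluripotential homotopy transfer in \cite{Sop26}. Classes of strongly formal manifolds were found in \cite{MS24,Ste25,PSZ25,Con26}.

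\section{Homotopy theory of bifiltered complex}
The ground field $\KK$ has characteristic zero. Complexes are $\ZZ$-graded and bicomplexes are $\ZZ^2$-graded, with no boundedness assumed. The first quadrant convention of \cite{Hu25} is treated in Remark \ref{variants}.

\subsection{Preliminaries}
Recall that $H_{BC}=(\ker\del\cap\ker\delbar)/\im\del\delbar$ and $H_A=\ker\del\delbar/(\im\del+\im\delbar)$. A map of bicomplexes inducing isomorphisms on both is a \textbf{pluripotential equivalence}. We reserve the word quasi-isomorphism for complexes. When $\KK=\CC$, a \textbf{real structure} on a bicomplex is an antilinear involution exchanging the two gradings and the two differentials.

A \textbf{square} is a free module of rank one over the exterior algebra on $\del,\delbar$. A \textbf{dot} is a one-dimensional bicomplex. We need only the first step of the structure theory of \cite{Ste21,KQ20}.

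\begin{lemma}\label{squares}
Every bicomplex $V$ is a sum $Z\oplus S$, where $\del\delbar=0$ on $Z$ and $S$ is a sum of squares. If $V$ is real, $Z$ and $S$ can be chosen real. Moreover $Z^{p,q}=0$ iff $H_{BC}^{p,q}V=H_A^{p,q}V=0$.
\end{lemma}
\begin{proof}
A bigraded complement to $\ker\del\delbar$ generates a free module $S$ containing $\im\del\delbar$. Free modules over the exterior algebra are injective, so there is a retraction onto $S$. Let $Z$ be its kernel. In the real case, choose an invariant complement and average the retraction. The last claim holds because, inside $Z$, we have $H_{BC}=\ker\del\cap\ker\delbar\supset\im\del+\im\delbar$ and $H_A=Z/(\im\del+\im\delbar)$.
\end{proof}

\subsection{Totalization}
\begin{definition}
A \textbf{bifiltered complex} is a complex $M$ with two decreasing exhaustive filtrations $F,\Fb$ by subcomplexes. A map preserving both is a \textbf{weak equivalence} if it is a quasi-isomorphism on each $F^p$ and on each $\Fb^q$. A real structure on $M$ is an antilinear involution of the complex exchanging $F$ and $\Fb$.
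\end{definition}

Nothing is required of the map on the intersections $M_{p,q}:=F^pM\cap\Fb^qM$. A weak equivalence does induce quasi-isomorphisms on $M$ and on the mapping fibers
\[
C_{p,q}(M):=\text{fiber of }\big(F^pM\oplus\Fb^qM\to M\big).
\]
The \textbf{totalization} $\Tot V$ of a bicomplex is $\bigoplus V^{p,q}$ with $d=\del+\delbar$, filtered by $F^p=V^{\ge p,\bullet}$ and $\Fb^q=V^{\bullet,\ge q}$.

\begin{lemma}[cf.\ \cite{Sch07}]\label{cone}
There are natural isomorphisms
\[
H^{p+q}C_{p,q}(\Tot V)=H_{BC}^{p,q}V,\qquad H^{p+q-1}C_{p,q}(\Tot V)=H_A^{p-1,q-1}V.
\]
\end{lemma}
\begin{proof}
The map $F^p\oplus\Fb^q\to\Tot V$ has kernel $V^{\ge p,\ge q}$, in degrees $\ge p+q$, and cokernel $V^{<p,<q}$, in degrees $\le p+q-2$. So we get an exact sequence
\[
0\to H^{p+q-1}C_{p,q}\to\frac{V^{p-1,q-1}}{\im\del+\im\delbar}\to(\ker\del\cap\ker\delbar)^{p,q}\to H^{p+q}C_{p,q}\to0,
\]
whose middle map is $\pm\del\delbar$.
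\end{proof}

\begin{proposition}\label{reflects}
A map $f$ of bicomplexes is a pluripotential equivalence iff $\Tot f$ is a weak equivalence.
\end{proposition}
\begin{proof}
Lemma \ref{cone} gives the implication from right to left. For the other, note that every $F^p$ and $\Fb^q$ of a square is acyclic. So by Lemma \ref{squares} we may assume $\del\delbar=0$ on source and target. Then $f$ is injective on $\ker\del\cap\ker\delbar$ and surjective modulo $\im\del+\im\delbar$. As $\del$ and $\delbar$ generate a nilpotent ideal, $f$ is bijective.
\end{proof}

\subsection{Inverting totalization}
\begin{definition}
For a bifiltered complex $M$, let $(RM)^{p,q}$ be the space of triples
\[
(m,m',m'')\in M^{p+q}_{p,q}\times M^{p+q+1}_{p+1,q}\times M^{p+q+1}_{p,q+1}\quad\text{with}\quad dm=m'+m'',
\]
and put
\[
\del(m,m',m'')=(m',0,dm'),\qquad\delbar(m,m',m'')=(m'',dm'',0).
\]
\end{definition}

Since $dm'=-dm''$ lies in $M_{p+1,q+1}$, these formulas make $RM$ a bicomplex. The map
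\[
\varepsilon:\Tot RM\to M,\qquad(m,m',m'')\mapsto m,
\]
is a map of bifiltered complexes. It exhibits $R$ as right adjoint to $\Tot$: a bifiltered map $f:\Tot V\to M$ corresponds to $v\mapsto(fv,f\del v,f\delbar v)$.

\begin{definition}
We say $M$ is \textbf{transverse} if $M^k=F^pM^k+\Fb^qM^k$ whenever $p+q\le k+1$.
\end{definition}

\begin{lemma}[key lemma]\label{key}
If $M$ is transverse, then $\varepsilon$ is a weak equivalence.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $F^p$. Transversality gives
\begin{equation}\label{split}
M^k_{a,b}=M^k_{a+1,b}+M^k_{a,b'}\qquad\text{if }b\le b'\le k-a.
\end{equation}
Indeed, write $x\in M^k_{a,b}$ as $x_1+x_2$ with $x_1\in F^{a+1}$ and $x_2\in\Fb^{b'}$. Then $x_1\in\Fb^b$ and $x_2\in F^a$.

In degree $k$, the restriction of $\varepsilon$ to $F^p$ factors as
\[
\bigoplus_{a\ge p}(RM)^{a,k-a}\xrightarrow{\ \alpha\ }\bigoplus_{a\ge p}M^k_{a,k-a}\xrightarrow{\ \beta\ }F^pM^k.
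\]
The map $\alpha$ is onto, by \eqref{split} applied to $dm$ in degree $k+1$. Its kernel $J^k$ is the sum over $a\ge p$ of the spaces
\[
\{(0,y,-y):y\in M^{k+1}_{a+1,k-a+1}\}.
\]
The map $\beta$ is also onto. For any $x\in F^pM^k$ lies in some $M^k_{p,b}$, and we can apply \eqref{split} with $b'=k-a$ for $a=p,p+1,\dots$ until $a+b\ge k$. If $(m_a)$ lies in $\ker\beta$, then
\[
z_a:=\sum_{c\le a}m_c=-\sum_{c>a}m_c\in M^k_{a+1,k-a},
\]
and $(m_a)\mapsto(z_a)$ identifies $\ker\beta$ with $\bigoplus_{a\ge p}M^k_{a+1,k-a}$.

Now take $y\in M^k_{a+1,k-a}$ and consider $(0,y,-y)\in(RM)^{a,k-1-a}$. Its total differential is sent by $\alpha$ to $-y$ in position $a$ and $y$ in position $a+1$. This family has $z_a=-y$ and all other $z_c=0$. Hence $d$ induces an isomorphism from $J^{k-1}$ to $(\ker\beta\alpha)^k/J^k\cong\ker\beta$. So $\ker\beta\alpha=J\oplus dJ$ with $d$ injective on $J$, and this complex is acyclic.
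\end{proof}

Every bifiltered complex can be made transverse by pulling its two filtrations apart along an interval.

\begin{definition}
Let $PM=M[t,dt]$, filtered by
\[
F^pPM=\{\omega:\omega|_{t=0}\in F^pM\},\qquad\Fb^qPM=\{\omega:\omega|_{t=1}\in\Fb^qM\}.
\]
Put $\Pi M:=RPM$.
\end{definition}

\begin{lemma}\label{path}
$PM$ is transverse, and the inclusion of constants $\iota:M\to PM$ is a weak equivalence.
\end{lemma}
\begin{proof}
In $\omega=t\omega+(1-t)\omega$, the first term lies in every $F^p$ and the second in every $\Fb^q$. Evaluation at $0$ is a left inverse to $F^pM\to F^pPM$ with acyclic kernel. For $\Fb^q$, evaluate at $1$.
\end{proof}

\section{Homotopy theory of cbba}
\subsection{Comparison}
A \textbf{bifiltered cdga} is a cdga with two multiplicative filtrations as above, with $1\in F^0\cap\Fb^0$. A real bifiltered cdga is thus the same as a real cdga with one multiplicative filtration on its complexification.

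If $M$ is a bifiltered cdga, then so is $PM$. Moreover $RM$ is a cbba, with unit $(1,0,0)$ and product
\[
(m,m',m'')\cdot(n,n',n'')=\big(mn,\ m'n+(-1)^{|m|}mn',\ m''n+(-1)^{|m|}mn''\big).
\]
To see this, note that the third entry is determined by the other two, and that these multiply like $m+\eta m'$ for a variable $\eta$ of degree $-1$ and square zero. The operator $\del$ is the derivative with respect to $\eta$. The same applies to $\delbar$ by symmetry. The maps $\varepsilon$ and $\iota$ are multiplicative.

A real structure on $M$ passes to $RM$ by $(m,m',m'')\mapsto(\overline m,\overline{m''},\overline{m'})$. It passes to $PM$ by conjugation combined with $t\mapsto1-t$.

\begin{theorem}[comparison]\label{comparison}
The functors $\Tot$ and $\Pi$ between cbba's and bifiltered cdga's preserve equivalences, and there are natural equivalences
\[
A\longrightarrow\Pi\Tot A,\qquad\Tot\Pi M\xrightarrow{\ \varepsilon\ }PM\xleftarrow{\ \iota\ }M.
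\]
Hence they induce inverse equivalences of homotopy categories, and of simplicial localizations. The same holds with real structures.
\end{theorem}
\begin{proof}
The maps $\varepsilon$ and $\iota$ are weak equivalences by Lemmas \ref{key} and \ref{path}. By Proposition \ref{reflects}, $\Tot$ preserves and reflects equivalences, so $\Pi$ preserves them. Let $u:A\to\Pi\Tot A$ be adjoint to $\iota$. Then $\varepsilon\circ\Tot u=\iota$, so $u$ is a pluripotential equivalence. All these maps commute with conjugation in the real case.
\end{proof}

\begin{remark}\label{variants}
\begin{enumerate}[(i)]
\item The unit plays no role. So the theorem holds for non-unital algebras, and therefore for augmented ones. The constructions are lax symmetric monoidal, so it also holds for modules and for algebras over any operad in vector spaces.
\item First quadrant cbba's correspond to those $M$ in non-negative degrees with $F^0M=\Fb^0M=M$ and $F^{k+1}M^k=\Fb^{k+1}M^k=0$. To prove this, replace $PM$ by $P'M=M^0\oplus M^{\ge1}[t,dt]$, where for $p\ge1$
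\[
F^pP'M=\{\omega\in M^{\ge p}[t,dt]:\omega|_{t=0}\in F^pM\},
\]
and similarly for $\Fb$. As before, $M\to P'M$ is a weak equivalence. For transversality, let $p,q\ge1$ and $p+q\le k+1$. The summand $M^k[t]$ is handled as in Lemma \ref{path}. The summand $M^{k-1}[t]dt$ occurs only for $k\ge2$, and then $\min(p,q)\le k-1$, so it lies in $F^p$ or in $\Fb^q$. Finally $(RP'M)^{p,q}=0$ for $p<0$, since $m$ and $m''$ vanish for degree reasons. The case $q<0$ is symmetric.
\end{enumerate}
\end{remark}

\subsection{Mixed Hodge diagram}
A real mixed Hodge diagram $D$ \cite{Mor78,Cir15,Mag26a} consists of a real cdga $D_\RR$, a complex cdga $D_\CC$ with a filtration $F$, and a string of quasi-isomorphisms of fixed shape joining $D_\RR\otimes\CC$ to $D_\CC$. It also carries weight filtrations, which we shall forget. Diagrams are equivalent if they are joined by levelwise filtered quasi-isomorphisms, and a diagram is \textbf{formal} if it is equivalent to its cohomology. The diagram of a compact K\"ahler manifold consists of its real and complex forms, joined by identity maps.

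A cbba is \textbf{strongly formal} \cite{MS24} if it is joined by pluripotential equivalences to a cbba with zero differentials.

\begin{corollary}\label{mixed-hodge}
Two compact K\"ahler manifolds have the same real pluripotential homotopy type iff their real mixed Hodge diagrams are equivalent. A compact K\"ahler manifold is strongly formal through real maps iff its real mixed Hodge diagram is formal.
\end{corollary}
\begin{proof}
The passage from cbba's to diagrams is totalization, as observed in \cite{Ste25}. For the converse, let $D'$ be the homotopy limit of the string of $D$, formed with polynomial paths. It has natural surjective quasi-isomorphisms to $D_\RR\otimes\CC$ and to $D_\CC$. Put
\[
M(D)=D'\times_{D_\RR\otimes\CC}\overline{D'},
\]
with the conjugation exchanging the factors. The composite $M(D)\to D'\to D_\CC$ is a surjective quasi-isomorphism. Let $F^pM(D)$ be the preimage of $F^pD_\CC$, to which it is then quasi-isomorphic.

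Thus $M$ is a functor to real bifiltered cdga's, and it takes levelwise filtered quasi-isomorphisms to weak equivalences. If the string consists of identities, constant paths give a real weak equivalence $D_\CC\to M(D)$. This applies to the forms and to the cohomology of a compact K\"ahler manifold. Now use Theorem \ref{comparison}.
\end{proof}

\subsection{Morphism}
A \textbf{cell algebra} is a cbba obtained from $\KK$ by a well-ordered sequence of untwisted linear Hirsch extensions, in the sense of \cite{Hu25}. We use from \cite{Ste25} that cbba's form a model category whose fibrations are the surjections, and that every cbba has a cofibrant model which is a cell algebra.

A \textbf{filtered cell algebra} is a free cdga on well-ordered generators $v$ with integer levels $p(v)$, filtered by the total level of monomials, such that $dv\in F^{p(v)}$ involves only earlier generators. The totalization of a cell algebra is one for $F$ and also for $\Fb$: in each extension, order the new generators along the socle filtration of their bicomplex.

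A filtered cell algebra $N$ lifts against maps which are surjective quasi-isomorphisms on every $F^p$. So the homotopy theory of Sullivan algebras \cite[\S\S5--6]{BG76} applies to it unchanged. If $\Omega_\bullet$ denotes polynomial forms on simplices, then
\[
\Map_F(N,M)=\Hom_F(N,M\otimes\Omega_\bullet)
\]
is a Kan complex. It is invariant under filtered quasi-isomorphisms, and its components are the morphisms of the filtered homotopy category. We write $\Map_{dR}$ for the unfiltered version.

Let $F^0\Der N$ be the complex of derivations preserving $F$. Then
\begin{equation}\label{loops}
\pi_1(\Map_F(N,N),\id)=H^{-1}(F^0\Der N),
\end{equation}
where a closed derivation $\xi$ corresponds to the loop $\id+dt\,\xi$. Indeed, the forms on an interval with equal values at the ends are quasi-isomorphic to their subalgebra $\KK\oplus\KK dt$; compare \cite{BL05}. The same holds without filtration.

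For a cbba $A$, write $\haut A$ for its automorphism group in the homotopy category. Write $\haut_FA$, $\haut_{\Fb}A$ and $\haut_{dR}A$ for the corresponding groups of $\Tot A$, with the filtration $F$, with the filtration $\Fb$, and with neither.

\begin{theorem}[Mayer-Vietoris]\label{mayer-vietoris}
Let $A$ be a cell algebra and $N=\Tot A$. There is an exact sequence of groups
\begin{multline*}
H^{-1}(F^0\Der N)\oplus H^{-1}(\Fb^0\Der N)\to H^{-1}(\Der N)\to\haut A\\
\to\haut_FA\times_{\haut_{dR}A}\haut_{\Fb}A\to1.
\end{multline*}
\end{theorem}
\begin{proof}
Since $A\to\Pi N$ is an equivalence, the endomorphisms of $A$ in the homotopy category are the homotopy classes of maps $A\to\Pi N$.

The cbba $\Pi(N[s,ds])$ is a path object for $\Pi N$. Indeed, for transverse $M$ the space $(RM)^{p,q}$ is an extension of $M^{p+q}_{p,q}$ by $M^{p+q+1}_{p+1,q+1}$, and the map to the two endpoints is onto on each of these by linear interpolation.

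By adjunction, the homotopy classes are therefore the components of the simplicial set of bifiltered maps $N\to P(N\otimes\Omega_\bullet)$. Such a map is a polynomial path which preserves $F$ at $t=0$ and $\Fb$ at $t=1$. So this simplicial set is the homotopy fiber product
\[
\Map_F(N,N)\times^h_{\Map_{dR}(N,N)}\Map_{\Fb}(N,N).
\]
By Proposition \ref{reflects}, a component is invertible iff its images in the two outer factors are. The homotopy sequence of the fiber product, together with \eqref{loops}, now gives the exact sequence.

It remains to see that the connecting map is a homomorphism. It sends $\xi$ to the class of $\id+dt\,\xi:N\to PN$. The diagonal $PPN\to PN$ is bifiltered, and is left inverse to both inclusions of constants. Using it to compose the classes of $\xi$ and $\xi'$, we get $\id+dt\,(\xi+\xi')$.
\end{proof}

\begin{remark}
Let $A$ be finitely generated, connected and in the first quadrant. Then $\Der N$ is the totalization of the bicomplex of derivations of $A$. The forgetful map on Andr\'e-Quillen cohomology asked for in \cite[\S3.1]{Hu25} is the map $H_{BC}^{0,0}\to H_{dR}^0$ of this bicomplex. By Lemma \ref{cone}, it sits in the Lie algebra version of the sequence above, and its image is $F^0\cap\Fb^0\subset H^0(\Der N)$.
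\end{remark}

\subsection{Twist}
A cbba $A$ is a \textbf{$\del\delbar$-algebra} if its bicomplex is a sum of dots and squares. By Lemma \ref{squares} and the proof of Proposition \ref{reflects}, this property is invariant under pluripotential equivalence. All the usual cohomologies of such an algebra are identified with $H=H_{BC}A$. As in \cite{DGMS75} we have maps of cbba's
\[
H\xleftarrow{\ \pi\ }\ker\del\longrightarrow A,\qquad H\xleftarrow{\ \overline\pi\ }\ker\delbar\longrightarrow A.
\]
On inspecting dots and squares, one sees that the first two maps are filtered quasi-isomorphisms for $F$, and the last two for $\Fb$. They define isomorphisms $\Phi,\Pb:H\to\Tot A$ in the respective filtered homotopy categories, which agree on cohomology.

\begin{definition}
The \textbf{twist} of $A$ is the automorphism $g(A)=\Phi^{-1}\Pb$ of $H$ in the homotopy category of cdga's.
\end{definition}

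Both $\Phi$ and $\Pb$ are natural. So any map $f:A\to B$ of $\del\delbar$-algebras satisfies
\begin{equation}\label{natural}
H(f)\circ g(A)=g(B)\circ H(f).
\end{equation}

From now on $H$ is a first quadrant bigraded commutative algebra with $H^{0,0}=\KK$, finite dimensional in each degree. We allow $H^1\neq0$. Let $\rho:\MM=\bigwedge V\to H$ be its Halperin-Stasheff model \cite{HS79}, built compatibly with the bigrading, and with the real structure if there is one. Besides its degree, $\MM$ is graded by \textbf{type} $(a,b)\in\NN^2$. Type is additive under products and is preserved by $d$ and $\rho$. We call $a+b$ the \textbf{weight}. The following properties will be used.
\begin{itemize}
\item $\MM$ is a minimal Sullivan algebra and $\rho$ is a surjective quasi-isomorphism.
\item $\MM$ is finite dimensional in each weight, and weight $\ge$ degree.
\item Consequently an element whose weight equals its degree is closed, and $\rho$ kills the elements whose weight exceeds their degree.
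\end{itemize}
Put $F^p\MM=\bigoplus_{a\ge p}\MM^{(a,b)}$ and $\Fb^q\MM=\bigoplus_{b\ge q}\MM^{(a,b)}$.

Let $\AQ^i(H)^{a,b}$ be the degree $i$ cohomology of the derivations of $\MM$ of type $(a,b)$. It is also computed by the derivations $\MM\to H$ along $\rho$, which involve only generators with
\begin{equation}\label{excess}
\text{weight}-\text{degree}=i-a-b.
\end{equation}
So it is the classical Andr\'e-Quillen cohomology $D^{i-a-b}(H,H)$ in internal bidegree $(a,b)$.

Let $\mathfrak d$ be the differential graded Lie algebra of derivations of $\MM$ which lower weight. It is the product of its components of type $(a,b)$ with $a+b<0$, and its elements are locally nilpotent. Let $U$ be the group of homotopy automorphisms of $\MM$, or equivalently of $H$, that are the identity on cohomology. The next lemma is well known in the simply connected case \cite{Sul77,BL05}.

\begin{lemma}\label{unipotent}
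The exponential induces an isomorphism from $H^0(\mathfrak d)$, with the Campbell-Hausdorff product, onto $U$.
\end{lemma}
\begin{proof}
We use a lifting principle. Let $r:E\to E'$ be a weight-preserving surjective quasi-isomorphism, and let $f_0:\MM\to E$ preserve weight. If $f':\MM\to E'$ differs from $rf_0$ by terms of lower weight, then $f'$ has a lift which differs from $f_0$ by terms of lower weight. This follows by the usual induction over generators, since $r$ is a surjective quasi-isomorphism on the part below any given weight.

An element of $U$ is represented by a map $f':\MM\to H$ agreeing with $\rho$ on cocycles. Since $H^k$ has weight $k$, the difference $f'-\rho$ lowers weight. So $f'=\rho\gamma$, where $\gamma-\id$ lowers weight, and $\log\gamma\in Z^0\mathfrak d$. This proves surjectivity.

If $\theta=[d,\xi]$ with $\xi\in\mathfrak d$, then $\exp[d,t\xi]$ is a homotopy from $\id$ to $e^\theta$. Conversely, let $f':\MM\to H[t,dt]$ be a homotopy from $\rho$ to $\rho e^\theta$, and give $t$ and $dt$ weight zero. Again $f'-\rho$ lowers weight. Apply the principle to
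\[
\MM[t,dt]\longrightarrow\MM\times_HH[t,dt]\times_H\MM.
\]
We get a homotopy $\gamma_t+dt\,\beta_t$ from $\id$ to $e^\theta$ in which $\gamma_t-\id$ and $\beta_t$ lower weight. It satisfies $\gamma_t^{-1}\dot\gamma_t=[d,\gamma_t^{-1}\beta_t]$ with $\gamma_t^{-1}\beta_t\in\mathfrak d$. Boundaries form an ideal of $Z^0\mathfrak d$. Hence the Magnus expansion of $\theta=\log\gamma_1$, which is finite on each generator, exhibits $\theta$ as a boundary.
\end{proof}

The proof uses only the weight, so it also applies to the real form of $\MM$.

\subsection{Classification}
A \textbf{marking} of a $\del\delbar$-algebra $A$ is an isomorphism of bigraded algebras $H\cong H_{BC}A$. We regard the twist of a marked algebra as an element of $U$.

\begin{theorem}[classification of $\del\delbar$-algebras]\label{classification}
The map $A\mapsto\log g(A)$ is a bijection
\[
\frac{\{\text{marked $\del\delbar$-algebras}\}}{\text{pluripotential equivalence}}\ \xrightarrow{\ \cong\ }\ \prod_{p,q\ge1}\AQ^0(H)^{-p,-q}.
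\]
If $H$ is real, the same map is a bijection from marked real $\del\delbar$-algebras, up to real equivalence, onto the purely imaginary elements.
\end{theorem}
\begin{proof}
By \eqref{natural}, equivalent marked algebras have the same twist. For $\gamma\in\exp Z^0\mathfrak d$, put
\[
\MM_\gamma=(\MM,F,\gamma\Fb),\qquad A_\gamma=\Pi\MM_\gamma.
\]
Let $s:H\to\MM$ be a linear section of $\rho$ preserving degree and type. Then $\gamma s=s$, because no element has weight below its degree. So $s:H\to\MM_\gamma$ is a weak equivalence of bifiltered complexes. Hence $A_\gamma$ is a $\del\delbar$-algebra, marked by $h\mapsto(s(h),0,0)$.

\smallskip
\emph{Step 1: if $\gamma$ represents $g(A)$, then $A$ is equivalent to $A_\gamma$.} On $\ker\del$ the differential preserves the first grading. So $\rho$ lifts through $\pi$ to a map $\phi:\MM\to\ker\del$ preserving that grading. As a map to $\Tot A$, it is a filtered quasi-isomorphism for $F$, and it represents $\Phi\rho$. In the same way we get $\overline\phi$ for $\Fb$. By the definition of the twist, $\phi\gamma\simeq\overline\phi$.

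A homotopy from $\phi$ to $\overline\phi\gamma^{-1}$ is precisely a weak equivalence $\MM_\gamma\to P\Tot A$. Theorem \ref{comparison} now gives an equivalence between $A$ and $A_\gamma$, and it respects markings. In particular the twist is a complete invariant.

\smallskip
\emph{Step 2: if $\log\gamma$ has only types $(a,b)$ with $a,b<0$, then $g(A_\gamma)=[\gamma]$.} Let $x\in\MM$ have degree $k$ and type $(a,b)$. Each component of $\gamma^{-1}x$ has a type $(a',b')$ with $a'\le a$ and $a'+b'\ge k$. Hence $x\in\gamma\Fb^{k-a}$, and likewise $dx\in\gamma\Fb^{k+1-a}$. Symmetrically, $\gamma x\in F^{k-b}$ and $d\gamma x\in F^{k+1-b}$. So we may define
\[
\phi_0(x)=(x,0,dx)\in A_\gamma^{a,k-a},\qquad\overline\phi_0(x)=(\gamma x,d\gamma x,0)\in A_\gamma^{k-b,b}.
\]
These are cdga maps from $\MM$ to $\ker\del$ and to $\ker\delbar$ respectively.

By Lemma \ref{key}, $H_\del^{\bullet,q}(A_\gamma)$ is the cohomology of $\gr^q_{\gamma\Fb}\MM$. The map $\rho\gamma^{-1}$ identifies the latter with $H^{\bullet,q}$, compatibly with the marking. So $\pi\phi_0(x)$ is the component of $\rho\gamma^{-1}x$ in $H^{a,k-a}$. Since $\gamma^{-1}x-x$ has first index less than $a$, this component is $\rho(x)$. In the same way $\overline\pi\,\overline\phi_0=\rho$.

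Thus $\phi_0$ and $\overline\phi_0$ represent $\Phi\rho$ and $\Pb\rho$. Finally $\varepsilon\phi_0=\iota$ and $\varepsilon\overline\phi_0=\iota\gamma$, and $\varepsilon$ is a quasi-isomorphism. So $\phi_0\gamma\simeq\overline\phi_0$, as claimed.

\smallskip
\emph{Step 3: no other twists occur.} Since $a+b<0$ on $\mathfrak d$, the Lie algebra $Z^0\mathfrak d$ is the direct sum of the three subalgebras defined by
\[
a\ge0,\qquad a,b<0,\qquad b\ge0.
\]
Solving weight by weight, we can factor any $\gamma$ as $u\gamma'v$, with factors in the three corresponding groups. Then $uF=F$ and $v\Fb=\Fb$, so $u$ is an isomorphism $\MM_{\gamma'}\to\MM_\gamma$ respecting markings. If $\gamma$ represents $g(A)$, then Steps 1 and 2 give $g(A)=g(A_{\gamma'})=[\gamma']$. This proves the first assertion.

\smallskip
\emph{Step 4: real structures.} If $A$ is real, conjugation exchanges $\Phi$ and $\Pb$. So $\log g(A)$ is purely imaginary. Conversely, let $\theta$ be a purely imaginary cocycle with only types $a,b<0$. The real cdga $\MM$ with the filtration $e^{-\theta/2}F$ is a real bifiltered cdga $\MM^\theta$, and $e^{\theta/2}$ identifies it with $\MM_{e^\theta}$. So every purely imaginary class occurs.

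It remains to show that a real $A$ with $g(A)=[e^\theta]$ has a real equivalence to $\Pi\MM^\theta$. Take $\overline\phi$ to be the conjugate of $\phi$. Then $\phi e^{\theta/2}\simeq\overline\phi e^{-\theta/2}$, so the homotopy class of $\phi e^{\theta/2}$ is invariant under conjugation. The formality theorem of \cite{DGMS75}, through $\ker d^c$, provides a real quasi-isomorphism $c:\MM\to\Tot A$ inducing the marking. Write $\phi e^{\theta/2}\simeq cr$ with $r\in U$. The class $r$ is invariant under conjugation, so by Lemma \ref{unipotent} it has a real representative. Absorbing it into $c$, we get a homotopy $\chi$ from $\phi e^{\theta/2}$ to a real map.

Let $P_2$ be the cdga of pairs $(\omega,\omega')$ of polynomial paths in $\Tot A$ with $\omega(1)=\omega'(1)$. Filter it by the conditions $\omega(0)\in F^p$ and $\omega'(0)\in\Fb^q$, and let conjugation exchange the two paths. Then
\[
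\MM^\theta\xrightarrow{\ (\chi,\overline\chi)\ }P_2\longleftarrow\Tot A
\]
are real weak equivalences, and Theorem \ref{comparison} finishes the proof.
\end{proof}

\begin{remark}\label{augmented}
Theorems \ref{mayer-vietoris} and \ref{classification}, and Theorem \ref{automorphism} below, hold for augmented cbba's with the same proofs. One forms paths in the augmentation ideal, and uses derivations with values in that ideal.
\end{remark}

\section{Applications}
\subsection{Formality}
We keep the assumptions on $H$.

\begin{theorem}\label{formality}
For a $\del\delbar$-algebra $A$ with cohomology $H$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is strongly formal.
\item The formality isomorphisms through $\ker\del$ and through $\ker\delbar$ are homotopic as maps of cdga's.
\item Some element of $\haut A$ acts on every $H^k$ by $\lambda^k$, where $\lambda\in\KK^\times$ is not a root of unity.
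\end{enumerate}
If $\KK=\CC$, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item For some $\lambda>1$, some element of $\haut A$ has only eigenvalues of modulus $\lambda^k$ on every $H^k$.
\end{enumerate}
If $A$ is real and satisfies these conditions, then it is strongly formal through real maps.
\end{theorem}
\begin{proof}
The algebra $H$ has trivial twist. So Theorem \ref{classification} gives the equivalence of (i) and (ii), and also the last claim. Clearly (i) implies (iii) and (iv).

Now let $f\in\haut A$, and lift $H(f)$ to a type-preserving automorphism $\sigma$ of $\MM$. By \eqref{natural}, $\Ad\sigma$ fixes $\log g(A)$. In case (iii) we may take $\sigma=\lambda^w$ in weight $w$. Then $\Ad\sigma$ acts by $\lambda^{-p-q}\neq1$ in type $(-p,-q)$, so $g(A)=1$.

In case (iv), we claim that the eigenvalues of $\sigma$ in weight $w$ have modulus $\lambda^w$. By induction this holds on decomposables, hence on the image of $d$. The sum of the remaining generalized eigenspaces is therefore a subcomplex with zero differential. It is acyclic by hypothesis, so it vanishes. It follows that $\Ad\sigma-1$ is invertible on the derivations of weight $-j<0$, since these form an inverse limit of finite dimensional spaces on which the eigenvalues have modulus $\lambda^{-j}$. So again $g(A)=1$.
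\end{proof}

The use of a grading automorphism in (iii) goes back to \cite{Sul77}. The criterion in \cite[\S3.2]{Hu25} asks for a lift of the whole torus $\GG_m\times\GG_m$, and assumes simple connectivity.

\begin{corollary}
The following compact complex manifolds $X$ are strongly formal.
\begin{enumerate}[(i)]
\item Simply connected $\del\delbar$-manifolds with $\dim\pi_*(X)\otimes\mathbb Q<\infty$.
\item K\"ahler manifolds with a holomorphic self-map $f$ such that $f^*\omega=q\omega$ for some K\"ahler class $\omega$ and some $q>1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $X$ is formal. By \cite{FH82}, the Halperin-Stasheff model of a formal space with finite dimensional rational homotopy has only two stages. That is, its generators have weight $-$ degree $\le1$. By \eqref{excess}, $\AQ^0(H)^{-p,-q}=0$ for $p,q\ge1$, and Theorem \ref{classification} applies.

In (ii), the eigenvalues of $f^*$ on $H^k$ have modulus $q^{k/2}$ by Serre's theorem \cite{Ser60}. Apply Theorem \ref{formality}.
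\end{proof}

\begin{example}
Flag manifolds are covered by (i). On a smooth complete toric variety, squaring the torus coordinates extends to a self-map acting on $H^{2k}$ by $2^k$, so Theorem \ref{formality} applies. This recovers the strong formality of both classes, first proved in \cite{PSZ25}. On the other hand, the manifolds of \cite{PSZ24}, among them all curves of genus at least two, have non-trivial twist.
\end{example}

\subsection{Automorphism}
Let $\aut H$ be the group of automorphisms of the bigraded algebra $H$. It embeds in the group of homotopy automorphisms of the cdga $H$, which we identify with $\haut_{dR}A$ by means of $\Phi$.

\begin{theorem}\label{automorphism}
Let $A$ be a $\del\delbar$-algebra with cohomology $H$ and twist $g$. Let $(\aut H)_g$ be the subgroup of $\aut H$ commuting with $g$. There is an exact sequence
\[
0\to\prod_{p,q\ge1}\AQ^{-1}(H)^{-p,-q}\to\haut A\to(\aut H)_g\to1.
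\]
The forgetful map $\haut A\to\haut_{dR}A$ is this surjection followed by the inclusion of $(\aut H)_g$.
\end{theorem}
\begin{proof}
We may assume that $A$ is a cell algebra. By naturality, $f\in\haut A$ has image $\Phi H(f)\Phi^{-1}$ in $\haut_FA$ and image $\Pb H(f)\Pb^{-1}$ in $\haut_{\Fb}A$. This gives the last assertion.

For $\sigma\in\aut H$, the elements $\Phi\sigma\Phi^{-1}$ and $\Pb\sigma\Pb^{-1}$ agree in $\haut_{dR}A$ iff $\sigma$ commutes with $g$. So by Theorem \ref{mayer-vietoris}, $\haut A$ maps onto $(\aut H)_g$, and the kernel is the cokernel of the first map in that theorem.

By \eqref{loops} and \eqref{excess}, $\Phi$ identifies $H^{-1}(\Der N)$ with $\prod_{a+b<0}\AQ^{-1}(H)^{a,b}$. The image of $H^{-1}(F^0\Der N)$ is the part with $a\ge0$. The image of $H^{-1}(\Fb^0\Der N)$ is the transform by $\Ad g$ of the part with $b\ge0$. These two conditions on $(a,b)$ exclude each other, and $\Ad g-1$ lowers weight. Solving weight by weight, we find that the part with $a,b<0$ is a complement to the sum of the two images.
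\end{proof}

\begin{example}[$\CC\mathbb P^n$]
Here $\MM=\bigwedge(x,w)$ with $dw=x^{n+1}$, and $\aut H=\GG_m$. In the augmented theory, the kernel is spanned by the derivation $w\mapsto x^n$, of type $(-1,-1)$. This accounts for the additive group found in \cite[\S3.1]{Hu25}. Without augmentation, that derivation is a multiple of the boundary of $x\mapsto1$, and the kernel vanishes.
\end{example}

\subsection{Realization}
Theorem \ref{comparison} also constructs cbba's, since filtrations are much easier to find than bigradings.

\begin{theorem}[bigraded model]\label{realization}
Let $X$ be a closed simply connected almost complex manifold of dimension $2n\ge6$. There is a real cbba $A$ in bidegrees $[0,n]^2$, with $A^{0,0}=\CC$ and with finite dimensional Dolbeault, Bott-Chern and Aeppli cohomology, which has the following properties.
\begin{enumerate}[(i)]
\item The real cdga underlying $A$ is quasi-isomorphic to the forms on $X$.
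\item (Serre duality) $H_\delbar^{n,n}\cong\CC$, and the products $H_\delbar^{p,q}\times H_\delbar^{n-p,n-q}\to H_\delbar^{n,n}$ are perfect pairings.
\item Each Chern class $c_i(X)$ is the image of a real class in $H_{BC}^{i,i}$.
\item (Riemann-Roch) For every $p$,
\[
\sum_q(-1)^q\dim H_\delbar^{p,q}=\int_X\mathrm{ch}\big(\textstyle\bigwedge^pT^*X\big)\,\mathrm{td}(X).
\]
\item $H_\delbar^{p,0}=0$ for $p>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 1.1]{LS08}, $X$ has a finite dimensional real model $E$ with $E^0=\RR$ and $E^1=0$, whose products $E^k\times E^{2n-k}\to E^{2n}\cong\RR$ are perfect pairings.

\smallskip
\emph{Step 1: a self-dual filtration.} Give an element of degree $k$ the level $(k+e)/2$, where $e=0$ for $k$ even, $e=-1$ for $k<n$ odd, and $e=1$ for $k>n$ odd. If $n$ is odd, split $E^n$ into two Lagrangians, and put $e=1$ on one and $e=-1$ on the other. On $M=E\otimes\CC$, let $F^p=\Fb^p$ be spanned by the elements of level $\ge p$.

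The differential does not lower the level. The filtration is multiplicative for two reasons. First, two elements with $e=1$ have product zero. Second, the product of an element with $e=1$ and an element of even degree again has $e=1$.

The duality of $E$ pairs level $\ell$ with level $n-\ell$. So $\gr_FM$ is a Poincar\'e duality algebra with top bidegree $(n,n)$, where degree $k$ and level $\ell$ correspond to bidegree $(\ell,k-\ell)$. Its positive degree part lies in $[1,n]^2$.

Let $B=\Pi(M^{>0})$, a non-unital real cbba. By Theorem \ref{comparison}, $\CC\oplus B$ satisfies (i), and its Dolbeault algebra is $H(\gr_FM)$. This gives (ii) and (v). A cocycle $c\in E^{2i}$ defines the real closed element $(c,0,0)\in B^{i,i}$, which gives (iii). Finite dimensionality follows from Lemma \ref{cone}.

\smallskip
\emph{Step 2: truncation.} In $M^{>0}$ we have $F^1=M^{>0}$ and $F^{n+1}=0$. Moreover $\Fb^q$ lies in degrees $\ge q+1$, and $M^{>0}/\Fb^q$ lies in degrees $\le q+n-1$. Now $C_{p,q}\simeq\Fb^q$ for $p\le1$, and $C_{p,q}\simeq(M^{>0}/\Fb^q)[-1]$ for $p>n$. By Lemma \ref{cone} and symmetry, $H_{BC}B$ and $H_AB$ vanish outside $[1,n]^2$.

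So Lemma \ref{squares} gives a real decomposition $B=Z\oplus\bigoplus S_{p,q}$, where $Z$ lies in $[1,n]^2$ and $S_{p,q}$ is a sum of squares generated in bidegree $(p,q)$. Put
\[
B'=Z\oplus\bigoplus_{p,q\ge1}S_{p,q},\qquad I=\bigoplus_{\substack{p,q\ge1\\ \max(p,q)\ge n}}S_{p,q}.
\]
The bicomplex $B'$ lies in bidegrees $\ge(1,1)$ and contains all of $B$ in bidegrees $\ge(2,2)$. So it is a subalgebra. Likewise $I$ lies in $\max(p,q)\ge n$ and contains all of $B'$ in $\max(p,q)>n$. So it is an ideal of $B'$. Thus $A_0=\CC\oplus B'/I$ is a real cbba in $[0,n]^2$ equivalent to $\CC\oplus B$.

\smallskip
\emph{Step 3: Riemann-Roch.} Let $\Delta_p$ be the right side of (iv) minus the left side for $A_0$. The right side is an integer, being the index of an elliptic operator. Both sides are multiplied by $(-1)^n$ under $p\mapsto n-p$, and both have alternating sum $\chi(X)$; see \cite{Hir66}. Therefore
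\[
\sum_p\Delta_py^p=(1+y)\sum_{0\le p<(n-1)/2}Q_p\big(y^p+(-1)^ny^{n-1-p}\big)
\]
for some integers $Q_p$.

For each such $p$, choose $q\in\{1,2\}$ with $(-1)^qQ_p\ge0$. Take $|Q_p|$ copies of the bicomplex $\CC\xrightarrow{\del}\CC$ in bidegrees $(p,q)$ and $(p+1,q)$, with $\del$ an isomorphism, together with their conjugates. Let $W$ be the sum of all these. Choose a real representative $\nu\in A_0^{n,n}$ of the top class, and set
\[
W^\vee=\Hom(W,\CC\nu),\qquad A=A_0\oplus W\oplus W^\vee.
\]
Apart from multiplication by scalars, the only new products are given by the evaluation pairing of $W$ with $W^\vee$. Since $\nu$ annihilates all elements of positive degree, $A$ is a real cbba in $[0,n]^2$.

The added summand is self-dual and has no de Rham cohomology, so (i), (ii) and (iii) persist. Its Dolbeault cohomology lies in the rows $q$ and $n-q$. These are positive because $n\ge3$, so (v) persists as well. Finally, it adds exactly $\Delta_p$ to the left side of (iv).
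\end{proof}

Property (v) ensures that the positivity conditions which Stokes' theorem imposes on holomorphic forms hold vacuously. The theorem is algebraic and does not produce a complex structure on $X$. It shows that an obstruction to integrability on a simply connected manifold must use information beyond (i)--(iv).

\begin{problem}
Decide whether Theorem \ref{realization} holds for arbitrary fundamental groups, where a finite dimensional model need not exist.
\end{problem}

\begin{problem}
Given the cohomology $H$ of a compact K\"ahler manifold, describe the twists of the K\"ahler manifolds with that cohomology. For curves of genus at least two, the identity is not among them.
\end{problem}

\end{document}
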